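**This falls short of the main problem.** I could not determine the exact growth rate of graph cohomology, or the degrees in which most of it lies. The best result I can prove completely is the upper bound below. It improves an exponential constant, bringing it below 1.

```latex
\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}{\mathbb{S}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\mO}{\mathrm{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hh}{\mathbf{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\val}{val}
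\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Commutative graph cohomology is exponentially smaller than $g!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the total cohomology of Kontsevich's graph complex $\GC_n$ in loop
order $g$, and therefore of every multi-oriented graph complex, has dimension
$O\left((4/5)^g\,g!\right)$. In particular, it is exponentially smaller than the
rational cohomology of $\Out(F_g)$. The estimate has a refinement by degree, and it
extends to the top weight cohomology of $\cM_{g,N}$, uniformly in $g$ and $N$.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's graph complex $\GC_n$ \cite{Kont} is spanned by connected graphs with at
least trivalent vertices. \v Zivkovi\'c \cite[Theorem 1]{Ziv} placed it at the beginning
of a sequence of $k$-oriented graph complexes and constructed quasi-isomorphisms
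$\mO_k\GC_n\to\mO_{k+1}\GC_{n+1}$, which preserve the degree and the loop order. So all
these complexes pose the same problem, that of understanding one sequence of graded
vector spaces for each parity of $n$.

In the lowest degree the answer is now known, see \cite{grt,OpenAI,WillDD} for even $n$
and \cite{NW} for odd $n$. These classes form only a very small part of the cohomology.
Indeed, Borinsky \cite{Bor} computed the asymptotics of the Euler characteristic, and it
follows that for every $c<1/2\pi$ and every large even $g$ the total cohomology in loop
order $g$ has dimension at least $c^g g!$.

The best bound in the other direction that we can extract from the literature comes from
Turchin's model \cite{Tur}, recalled in \cite[Section 3]{NW}. It is built from Lie words
of length $g$ that use every letter of their alphabet, so its dimension is at most the
number of ordered partitions of a set with $g$ elements. This gives $O(c^g g!)$ with
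$c=1/\log 2\approx 1.44$. The purpose of this paper is to bring the constant below $1$.

Let $b_j(g)$ be the dimension of the cohomology of $\mO_k\GC_{n+k}$ in loop order $g$ and
degree $(3-n)g-3-j$. It depends neither on $k$ nor on $n$, except through the parity of
$n$. For $k=0$, the value $j=0$ corresponds to trivalent graphs.

\begin{thm}\label{thm:main}
Let $t,r>0$ satisfy
\begin{equation}\label{eq:cond}
e^{tr}<1+tr+t^2r .
\end{equation}
There is a constant $K=K(t,r)$ such that, for both parities of $n$ and all $g\geq2$,
$$
\sum_{j\geq0}t^j\,b_j(g)\leq K\,\frac{g!}{r^g}.
$$
In particular, the total cohomology of $\mO_k\GC_n$ in loop order $g$ has dimension
$O\left((4/5)^g\,g!\right)$.
\end{thm}

The last claim is the case $t=1$, $r=5/4$. For $t=1$ one may take any $r$ below the
positive root $1.2564\dots$ of $e^x=1+2x$.

The theorem separates the commutative graph complex from the Lie graph complex, which
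computes the cohomology of $\Out(F_g)$. Borinsky and Vogtmann \cite{BV} proved that
$\chi(\Out(F_g))\sim-e^{-1/4}(g/e)^g(g\log g)^{-2}$. Hence the ratio between the total
dimension of commutative graph cohomology in loop order $g$ and that of
$H^*(\Out(F_g);\Q)$ tends to zero exponentially fast. The bound with constant $1/\log2$
does not decide which of the two is larger.

The same argument applies to moduli spaces of curves with marked points.

\begin{thm}\label{thm:moduli}
There is a constant $K$ such that for all $g\geq1$ and $N\geq2$
$$
\dim\Gr^W_{6g-6+2N}H^*(\cM_{g,N};\Q)\leq K\left(\tfrac45\right)^g(g+N-2)!\,.
$$
\end{thm}

For $N>g+1$ the top weight Euler characteristic of $\cM_{g,N}$ equals
$\pm B_g\,(g+N-2)!/g!$, where $B_g$ is the Bernoulli number \cite{CFGP}. So for even $g$
and $N>g+1$, the dimension in Theorem \ref{thm:moduli} divided by $(g+N-2)!$ lies between
$2(2\pi)^{-g}$ and $K(4/5)^g$.

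We stress that these results do not settle the main questions. The exponential growth
constant is only confined to the interval between $1/2\pi\approx0.159$ and $0.796$, and
we do not determine the degrees in which most of the cohomology lies.

The proof starts from a known fact: up to quasi-isomorphism, the vertex next to a hair may
be assumed not to disconnect the graph (Proposition \ref{prop:one}). This is a form of the
argument of Lambrechts and Voli\'c \cite{LV}, as it is used by \v Severa and Willwacher
\cite{SW} for internally connected graphs. Removing that vertex lowers the loop order and
creates new hairs. The new point is to remove whole generations of vertices at once and
equivariantly. The removed part is then a tree whose automorphisms act on the rest of the
graph, and taking their coinvariants gives the exponential saving. In the top degree,
small spanning sets built from trees were used by Willwacher \cite{Will11} to get
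numerical upper bounds.

\subsection{Structure of the paper}
Section \ref{s:gc} introduces the hairy graph complexes and the quantity that we estimate.
Section \ref{s:sub} studies the sub-complexes in which given hairs can be removed together
with their vertices. In Section \ref{s:est} we iterate the resulting inequality and prove
Theorems \ref{thm:main} and \ref{thm:moduli}.

\section{Graph complexes}\label{s:gc}

We work over $\Q$ and fix $n\in\Z$. Our differential splits vertices. It is dual to the
one in \cite{Ziv}, which makes no difference for dimensions.

\subsection{Hairy graphs}

\begin{defi}
Let $S$ be a finite non-empty set. An \emph{$S$-graph} is a finite connected graph without
tadpoles whose univalent vertices are labelled bijectively by $S$, and whose other
vertices, called \emph{internal}, are at least trivalent. Multiple edges are allowed. The
edge ending at $s\in S$ is the \emph{hair} $s$. A \emph{strut} is a graph that consists of
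one edge between two univalent vertices.
\end{defi}

If an $S$-graph has $e$ edges, hairs included, and $v$ internal vertices, we define its
\emph{weight} and its \emph{excess} by
$$
w:=e-v,\qquad j:=\sum_{x\text{ internal}}(\val(x)-3).
$$
Its loop order is $g=w+1-|S|$, and $v=2w-|S|-j$. A strut has weight $1$.

For even $n$, an \emph{orientation} is an order of the edges. For odd $n$, it is an order
of the internal vertices together with a direction on each edge. Let $V_w(S)$ be spanned
by the isomorphism classes of oriented $S$-graphs of weight $w$, where an odd permutation
of the order or the reversal of an edge changes the sign. This space is
finite-dimensional, and it is zero if $|S|>w+1$.

The differential is the sum over all ways of splitting an internal vertex into two
internal vertices joined by a new edge. For even $n$ the new edge comes last. For odd $n$
one of the two vertices comes last, the other takes the place of the old vertex, and the
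new edge points towards the last one. The differential preserves $w$ and lowers the excess
by one. We write $H_j$ for the cohomology in excess $j$.

\subsection{Graphs without hairs}

The same definition with no hairs gives the loop order $g$ part $\GC_n^g$ of $\GC_n$. A
graph of excess $j$ has $2g-2-j$ vertices and $3g-3-j$ edges, so its degree is
$(3-n)g-3-j$. By \cite[Theorem 1]{Ziv} we have $b_j(g)=\dim H_j(\GC_n^g)$.

The following lemma is due to Turchin and Willwacher \cite{TW}. We recall the proof.

\begin{lemma}\label{lem:transfer}
For $g\geq2$, the space $H_j(\GC_n^g)$ embeds into $H_{j+1}(V_g(\{a\}))$.
\end{lemma}
\begin{proof}
Let $\iota$ be the sum over all ways of attaching the hair $a$ to a vertex. It commutes
with the differential, because the terms in which the hair ends up in the middle of an
edge arise once from each end of that edge, with opposite signs.

Let $\pi$ remove the hair and multiply by $d-2$, where $d$ is the valence of its vertex
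after the removal; in particular $\pi$ is zero if $d=2$. When a $d$-valent vertex splits
into vertices of valences $d'$ and $d''$, we have $(d'-2)+(d''-2)=d-2$. So $\pi$ also
commutes with the differential. Finally, $\pi\iota$ is multiplication by
$\sum_x(\val(x)-2)=2g-2\neq0$.
\end{proof}

\subsection{Group actions and weighted dimensions}

Fix $t>0$ for the rest of the paper. Let $C$ be a finite-dimensional complex graded by
excess, with an action of a finite group $G$. We put
\begin{equation}
p(C,G):=\max_{\chi\colon G\to\{\pm1\}}\ \sum_jt^j\dim\left(H_j(C)\otimes\chi\right)_G,
\end{equation}
where $\chi$ runs over homomorphisms. Thanks to the maximum, we never have to keep track
of the sign with which a permutation acts on orientations.

Taking coinvariants is exact, so $p$ has the following properties.
\begin{itemize}
\item It is subadditive in short exact sequences. In particular, for a finite
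$G$-invariant filtration it is at most its value on the associated graded complex.
\item If $C$ is a direct sum of complexes permuted by $G$, then $p(C,G)$ is at most the
sum over the orbits of the value for one summand and its stabilizer.
\item It does not decrease when $G$ is replaced by a subgroup.
\end{itemize}
If $G$ acts on $S$, it acts on $V_w(S)$ by relabelling, and we write
$p_w(S,G):=p(V_w(S),G)$.

\subsection{Trees}

\begin{lemma}\label{lem:trees}
Let $w\geq2$ and $|S|=w+1$. Suppose that $G$ acts faithfully on $S$ and fixes $m$ given
hairs, where $m\in\{1,2\}$. Then $p_w(S,G)\leq(w+1-m)!/|G|$.
\end{lemma}
\begin{proof}
Here all graphs are trees. By the Koszul duality of the commutative and Lie operads
\cite{GK}, the cohomology is concentrated in excess $0$. As a representation of the
stabilizer $\sym_w$ of one hair it is, up to the sign representation, the multilinear part
of the free Lie algebra on $w$ letters. This is contained in the regular representation of
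$\sym_w$, and its restriction to $\sym_{w-1}$ is the regular representation. The twisted
coinvariants of $G$ in the regular representation of a group $G'\supseteq G$ have
dimension $|G'|/|G|$.
\end{proof}

\section{Sub-complexes of the hairy graph complex}\label{s:sub}

\subsection{Removable hairs}

Let $w\geq2$ and let $\Gamma$ be an $S$-graph of weight $w$. Since $\Gamma$ is not a
strut, every hair $s$ is attached to an internal vertex $x_s$.

\begin{defi}
Let $B\subseteq S$ and suppose that the vertices $x_b$, $b\in B$, are distinct. Let
$\Gamma_B$ be obtained by deleting the hairs in $B$ and these vertices, so that the other
half-edges at $x_b$ become new hairs. If $\Gamma_B$ is connected, we say that $B$ is
\emph{removable} in $\Gamma$. We denote by $V_w^B(S)\subseteq V_w(S)$ the span of the
graphs in which $B$ is removable.
\end{defi}

The graph $\Gamma_B$ again has weight $w$. Splitting $x_b$ joins some hairs of $\Gamma_B$
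at a new vertex, and splitting any other vertex splits a vertex of $\Gamma_B$. Both
operations preserve connectedness, so $V_w^B(S)$ is a sub-complex.

If $A\subseteq B$, then $V_w^B(S)\subseteq V_w^A(S)$. Moreover, if $A$ is removable in
$\Gamma$ and $b\in S\setminus A$, then $A\cup\{b\}$ is removable in $\Gamma$ if and only if
$\{b\}$ is removable in $\Gamma_A$.

For a function $\hh\colon A\to\{2,3,\dots\}$ we put
$$
S_\hh:=(S\setminus A)\sqcup\{(a,i)\mid a\in A,\ 1\leq i\leq h_a\},\qquad
\sym_\hh:=\prod_{a\in A}\sym_{h_a},\qquad
j(\hh):=\sum_{a\in A}(h_a-2).
$$
Filter $V_w^A(S)$ by the total valence of the vertices $x_a$, $a\in A$. Splitting one of
them lowers this number, so the associated graded differential only acts on $\Gamma_A$.
Setting $h_a=\val(x_a)-1$, we get
\begin{equation}\label{eq:gr}
\operatorname{gr}V_w^A(S)\cong\bigoplus_{\hh\colon A\to\{2,3,\dots\}}V_w(S_\hh)_{\sym_\hh},
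\end{equation}
where the excess in the summand $\hh$ is raised by $j(\hh)$. To fix the signs, we put the
deleted edges or vertices first, in some order of $A$. Then \eqref{eq:gr} is compatible
with relabelling of hairs, up to the sign of the induced permutation of $A$.

\subsection{One hair}

We write $V_w^b(S)$ for $V_w^{\{b\}}(S)$. There is no graph of weight $1$ with a single
hair, as it would have a tadpole, and we put $V_1^b(\{b\})=V_1(\{b\})=0$.

\begin{prop}\label{prop:one}
If $b\in S$ and $|S|\leq w$, then the inclusion $V_w^b(S)\subseteq V_w(S)$ is a
quasi-isomorphism.
\end{prop}
\begin{proof}
We use induction on $w$. For $w=1$ both complexes are zero.

For a finite set $T$, possibly empty, let $P_w(T)$ be spanned by graphs without tadpoles
that have hairs $T$, at least trivalent internal vertices, and one special vertex $*$ of
any positive valence. We require that the graph stays connected when it is cut open at
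$*$. The vertex $*$ is not counted as internal, and the weight $w$ is defined as before.
The differential splits internal vertices, and it also splits $*$ into $*$ and an internal
vertex that takes over at least two of its edges.

The graphs with univalent $*$ span the sub-complex $V_w(T\sqcup\{*\})$. The component of
the differential from the quotient to this sub-complex moves all edges at $*$ to a new
internal vertex. It is injective with image $V_w^*(T\sqcup\{*\})$. Hence, if $|T|<w$ and
the proposition holds in weight $w$, then $P_w(T)$ is acyclic.

Now let $w\geq2$. Filter $V_w(S)/V_w^b(S)$ by the number $c\geq2$ of components that remain
after deleting the hair $b$ and cutting open at $x_b$. The differential cannot increase
$c$. Each component, with its cut ends joined at a vertex $*$, is a graph in some
$P_{w_i}(T_i)$, where
$$
w_i\geq1,\qquad w_1+\dots+w_c=w,\qquad T_1\sqcup\dots\sqcup T_c=S\setminus\{b\}.
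$$
When $x_b$ is split, the vertex that does not carry $b$ takes over a set of at least two
edges. The number $c$ is preserved exactly if all of them belong to one component. Every
such set occurs, because the other components stay attached to $x_b$. So the $c$-th graded
piece is the complex of $\sym_c$-coinvariants of a direct sum of tensor products
$$
P_{w_1}(T_1)\otimes\dots\otimes P_{w_c}(T_c).
$$
Since $\sum|T_i|=|S|-1<w$, there is an $i$ with $|T_i|<w_i$. As $w_i<w$, this factor is
acyclic by induction. Hence the quotient is acyclic.
\end{proof}

If $|S|=w+1$ the graphs are trees, and no hair is removable. So in this case
$V_w^b(S)=0$.

\subsection{Several hairs}

We will use the entire functions
\begin{equation}
u(x):=\sum_{h\geq2}\frac{t^{h-2}x^{h-1}}{h!},\qquad
f(x):=xu(x)=\frac{e^{tx}-1-tx}{t^2}.
\end{equation}
We write $[x^g]F$ for the coefficient of $x^g$ in $F$. It is zero if $g<0$.

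Suppose that $G$ acts faithfully on $S$ and preserves a subset $B$. For
$\hh\colon B\to\{2,3,\dots\}$, the group $G_\hh:=\sym_\hh\rtimes\Stab_G(\hh)$ acts
faithfully on $S_\hh$.

\begin{prop}\label{prop:several}
Let $w\geq2$, $g=w+1-|S|$ and $m\in\{1,2\}$. Suppose that $G$ acts faithfully on $S$,
preserves the non-empty subset $B$, and fixes $m-1$ given hairs outside $B$. Then
$$
p_w(S,G)\leq\sum_{[\hh]}t^{j(\hh)}p_w(S_\hh,G_\hh)
+\frac{(w+1-m)!}{|G|}\,|B|\,[x^g]\bigl(1+u(x)\bigr)^{|B|-1},
$$
where the sum is over the $G$-orbits of functions $\hh\colon B\to\{2,3,\dots\}$.
\end{prop}
\begin{proof}
Abbreviate $V^A=V_w^A(S)$ and $V=V^\emptyset$. We have
$p(V,G)\leq p(V^B,G)+p(V/V^B,G)$. By \eqref{eq:gr}, the first term is at most the sum
over $[\hh]$ in the statement. It remains to estimate the second one.

We cannot simply add the hairs of $B$ one after another, since an order of $B$ is not
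$G$-invariant. Instead we filter the cohomology. For $A\subseteq B$ let
$I_A\subseteq H(V/V^B)$ be the image of $H(V^A/V^B)$, and let
$$
F_i:=\sum_{|A|=i}I_A .
$$
This is a decreasing $G$-invariant filtration with $F_0=H(V/V^B)$ and $F_{|B|}=0$. For
$i<|B|$, the representation $F_i/F_{i+1}$ is a quotient of the direct sum of the spaces
$I_A/I_{A\cup\{b\}}$ over all pairs $(A,b)$ with $|A|=i$ and $b\in B\setminus A$. By the
long exact sequence of the triple $V^B\subseteq V^{A\cup\{b\}}\subseteq V^A$, the space
$I_A/I_{A\cup\{b\}}$ is a subquotient of $H(V^A/V^{A\cup\{b\}})$. These constructions are
compatible with relabelling. Therefore
\begin{equation}\label{eq:pairs}
p(V/V^B,G)\leq p\Bigl(\bigoplus_{(A,b)}V^A/V^{A\cup\{b\}},\,G\Bigr),
\end{equation}
where the sum is over all $A\subsetneq B$ and $b\in B\setminus A$.

The filtration of \eqref{eq:gr} gives
$$
\operatorname{gr}\bigl(V^A/V^{A\cup\{b\}}\bigr)\cong
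\bigoplus_{\hh\colon A\to\{2,3,\dots\}}\bigl(V_w(S_\hh)/V_w^b(S_\hh)\bigr)_{\sym_\hh}.
$$
A summand is zero if $|S_\hh|>w+1$, and it is acyclic by Proposition \ref{prop:one} if
$|S_\hh|\leq w$. So only the summands with $|S_\hh|=w+1$ contribute, that is, those with
$\sum_{a\in A}(h_a-1)=g$. They are coinvariants of complexes of trees.

For such a triple $(A,b,\hh)$, the group $\sym_\hh\rtimes\Stab_G(A,b,\hh)$ acts faithfully
on $S_\hh$. It fixes $b$ and the $m-1$ given hairs. By Lemma \ref{lem:trees}, the orbit of
the triple contributes at most
$$
\frac{(w+1-m)!}{|\Stab_G(A,b,\hh)|}\prod_{a\in A}\frac{t^{h_a-2}}{h_a!}
$$
to the right-hand side of \eqref{eq:pairs}. Summing over the orbits, we get
$$
p(V/V^B,G)\leq\frac{(w+1-m)!}{|G|}\sum_{(A,b,\hh)}\ \prod_{a\in A}\frac{t^{h_a-2}}{h_a!},
$$
now with the sum over all such triples. There are $|B|$ choices of $b$. For each of them,
the sum over $A$ and $\hh$ is $[x^g](1+u(x))^{|B|-1}$.
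\end{proof}

\section{The estimate}\label{s:est}

\subsection{Levelled trees}

Let $\cT_i$ be the set of isomorphism classes of finite rooted trees in which all leaves
are at distance $i$ from the root and every other vertex has at least two children. The
only element of $\cT_0$ is a single leaf. For $\tau\in\cT_i$ let $L(\tau)$ be the set of
leaves, let $\ell(\tau)=|L(\tau)|$, and let $j(\tau)$ be the sum, over the vertices that
are not leaves, of the number of children minus two. The group $\Aut\tau$ acts faithfully
on $L(\tau)$.

Given $\hh\colon L(\tau)\to\{2,3,\dots\}$, let $\tau_\hh$ be obtained by giving $h_a$
children to each leaf $a$. This identifies $\cT_{i+1}$ with the set of pairs consisting of
$\tau\in\cT_i$ and an $\Aut\tau$-orbit of functions $\hh$. We have
\begin{equation}\label{eq:aut}
\Aut\tau_\hh=\sym_\hh\rtimes\Stab_{\Aut\tau}(\hh),\qquad j(\tau_\hh)=j(\tau)+j(\hh).
\end{equation}

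Let $f_i$ be the $i$-th iterate of $f$, with $f_0(x)=x$. It is an entire function with
non-negative coefficients.

\begin{lemma}\label{lem:count}
For every $i\geq0$,
$$
\sum_{\tau\in\cT_i}\frac{t^{j(\tau)}x^{\ell(\tau)}}{|\Aut\tau|}=f_i(x).
$$
If $r>0$ satisfies \eqref{eq:cond}, then $f_i'(r)\to0$ as $i\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{eq:aut} and the orbit-stabilizer formula, the trees $\tau_\hh$ with a given
$\tau$ contribute $t^{j(\tau)}f(x)^{\ell(\tau)}/|\Aut\tau|$. The first claim follows by
induction.

Condition \eqref{eq:cond} says that $u(r)<1$. As $u$ is increasing on $[0,\infty)$, we get
$f_i(r)\leq u(r)^ir\to0$. Since $f'(0)=0$, the factors in
$f_i'(r)=\prod_{l<i}f'(f_l(r))$ tend to zero.
\end{proof}

\subsection{The proof}

\begin{prop}\label{prop:main}
Let $t,r>0$ satisfy \eqref{eq:cond}. There is a constant $K$, depending only on $t$ and
$r$, with the following property. Let $w\geq2$, $g=w+1-|S|$ and $m\in\{1,2\}$, and suppose
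that $G$ acts faithfully on $S$ and fixes $m$ given hairs. Then
$$
p_w(S,G)\leq K\,\frac{(w+1-m)!}{|G|\,r^g}.
$$
\end{prop}
\begin{proof}
By Lemma \ref{lem:count} we can choose $R\geq1$ with $f_R'(r)\leq1/2$. Put
$$
K:=2\sum_{i=0}^{R-1}f_i'\bigl(r+f(r)\bigr).
$$
We fix $w$ and $m$ and use induction on $g$. For $g<0$ the complex is zero.

Write $D:=(w+1-m)!/|G|$, and let $a$ be one of the fixed hairs. For $\tau\in\cT_i$ put
$$
S_\tau:=(S\setminus\{a\})\sqcup L(\tau),\qquad G_\tau:=G\times\Aut\tau .
$$
The group $G_\tau$ acts faithfully on $S_\tau$ and fixes the other $m-1$ given hairs. The
graphs in $V_w(S_\tau)$ have loop order $g+1-\ell(\tau)$. Consider the sums
$$
\Sigma_i:=\sum_{\tau\in\cT_i}t^{j(\tau)}p_w(S_\tau,G_\tau).
$$
They have finitely many non-zero terms, and $\Sigma_0=p_w(S,G)$.

Apply Proposition \ref{prop:several} to $S_\tau$ and $G_\tau$ with $B=L(\tau)$, multiply
by $t^{j(\tau)}$ and sum over $\tau\in\cT_i$. By \eqref{eq:aut}, the first terms add up to
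$\Sigma_{i+1}$. The second terms add up to
\begin{align*}
&D\sum_{\tau\in\cT_i}\frac{t^{j(\tau)}}{|\Aut\tau|}\,\ell(\tau)\,
[x^{g+1-\ell(\tau)}]\bigl(1+u(x)\bigr)^{\ell(\tau)-1}\\
&\qquad=D\,[x^g]\sum_{\tau\in\cT_i}\frac{t^{j(\tau)}}{|\Aut\tau|}\,\ell(\tau)\,
\bigl(x+f(x)\bigr)^{\ell(\tau)-1}
=D\,[x^g]\,f_i'\bigl(x+f(x)\bigr).
\end{align*}
The function $f_i'(x+f(x))$ is entire with non-negative coefficients, so its coefficient
of $x^g$ is at most $r^{-g}f_i'(r+f(r))$. Adding these inequalities for $i=0,\dots,R-1$
gives
\begin{equation}\label{eq:block}
p_w(S,G)\leq\Sigma_R+\frac K2\,D\,r^{-g}.
\end{equation}

Now let $\tau\in\cT_R$ and choose one of its leaves. The stabilizer of this leaf in
$G_\tau$ has index at most $\ell(\tau)$ and fixes $m$ hairs of $S_\tau$. Since
$\ell(\tau)\geq2$, the induction hypothesis applies to this stabilizer, and we get
$$
p_w(S_\tau,G_\tau)\leq K\,D\,\frac{\ell(\tau)}{|\Aut\tau|}\,r^{-g+\ell(\tau)-1}.
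$$
By Lemma \ref{lem:count} it follows that
$$
\Sigma_R\leq K\,D\,r^{-g}f_R'(r)\leq\frac K2\,D\,r^{-g}.
$$
Together with \eqref{eq:block}, this completes the induction.
\end{proof}

\begin{rem}
It is essential to remove deep trees before singling out a new hair. Singling out a hair
costs the factor $\ell(\tau)$, which is the reason for the derivative in
$f_R'(r)\leq1/2$. With $R=1$ and $t=1$ the method needs $f'(r)=e^r-1<1$, and it only
recovers the constant $1/\log2$. For large $R$ the cost is negligible, and the weaker
condition $f(r)<r$ suffices.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:transfer} we have $\sum_jt^jb_j(g)\leq t^{-1}p_g(\{a\},1)$. Apply
Proposition \ref{prop:main} with $w=g$, $m=1$ and the trivial group. For the last claim
take $t=1$ and $r=5/4$, which satisfy \eqref{eq:cond} because $e^{5/4}<7/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
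We use two results of Chan, Galatius and Payne \cite{CGP}. First, the top weight
cohomology of $\cM_{g,N}$ is isomorphic, up to regrading, to the reduced rational homology
of the moduli space $\Delta_{g,N}$ of tropical curves of volume one. Second, for $g\geq1$
the locus in $\Delta_{g,N}$ of curves with a loop or with a vertex of positive weight is
contractible. The cellular cochain complex of $\Delta_{g,N}$ relative to this locus is, up
to regrading, the complex $V_{g+N-1}(\{1,\dots,N\})$ for even $n$. Now apply Proposition
\ref{prop:main} with $t=1$, $r=5/4$, $m=2$ and the trivial group.
\end{proof}

\begin{rem}
Proposition \ref{prop:main} also covers graphs with $N\geq1$ indistinguishable hairs,
symmetric or antisymmetric. Taking $m=1$ and $G=\sym_{N-1}$ shows that their cohomology in
loop order $g\geq2$ has total dimension at most $K(4/5)^g\,(g+N-1)!/(N-1)!$, with $K$
independent of $g$ and $N$.
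\end{rem}

\end{document}
```
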